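\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Universal asymptotics of $q$-orthogonal polynomials]{Necessary and sufficient conditions for universal asymptotics of $q$-orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the weights on the lattice $\{\pm q^k\}_{k\ge0}$ whose orthogonal polynomials have the universal large degree behaviour found by Joshi and Lasic Latimer for analytic weights. The condition is that the weight be a power of $|x|$ times a factor which varies slowly along the lattice. No analyticity or positivity is needed, and rates of convergence are preserved in both directions. We also determine all positive weights whose scaled recurrence coefficients have a nondegenerate two-periodic limit, and we find the leading term of the diagonal recurrence coefficient $b_n$. Finally, we show that the norms alone do not characterise the universal behaviour.
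\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $0<q<1$. The lattice $\Lambda=\{\pm q^k: k\ge 0\}$ accumulates only at the origin, and polynomials orthogonal on it are governed, for large degree, by the behaviour of the weight near that point. In this paper we show that this dependence can be reversed, with no loss in the error terms.

We consider monic polynomials $P_n$ of degree $n$ for which
\begin{equation}\label{orth}
\sum_{x\in\Lambda}P_n(x)\,x^j\,m(x)=\gamma_n\delta_{n,j},\qquad 0\le j\le n.
\end{equation}
The unnormalised Jackson measure $|x|^\alpha w(x)\,d_qx$ on $[-1,1]$ corresponds to the masses $m(x)=|x|^{1+\alpha}w(x)$. The polynomials obey the recurrence relation
\begin{equation}\label{rec}
zP_n(z)=P_{n+1}(z)+b_nP_n(z)+a_nP_{n-1}(z),\qquad a_n=\gamma_n/\gamma_{n-1}.
\end{equation}

Joshi and Lasic Latimer \cite{JL} showed that the leading behaviours of $P_n$, $\gamma_n$ and $a_n$ are the same for all $w$ in a class of analytic functions. One would like to know exactly which weights share these behaviours, what determines the size of the error, and which other limits can occur. Theorems \ref{thm universal}, \ref{thm compare} and \ref{thm classify} answer these questions.

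\subsection{Background}
Precise asymptotics of $q$-orthogonal polynomials were first found for explicit families. The case relevant here is the limit from little $q$-Jacobi polynomials to the Hahn--Exton $q$-Bessel function; see Koornwinder and Swarttouw \cite{KS}. For general positive weights on $\{q^k\}_{k\ge0}$, Van Assche and Van Baelen \cite{VV} found the limit of $\gamma_n^{1/n^2}$ and the distribution of the suitably scaled zeros.

Strong asymptotics for a general class of weights were obtained in \cite{JL}, from the Riemann--Hilbert problem introduced in \cite{JL0}. That method has since been applied to a $q$-Freud weight on an unbounded lattice \cite{JL2} and to multiple orthogonal polynomials \cite{LL}. For Equation \eqref{orth}, the results of \cite{JL} are the most precise that we know of, and we are not aware of any converse to them. On an interval, the measures with convergent recurrence coefficients form the Nevai class, which contains measures of almost every type \cite{Totik}. We shall see that its analogue on $\Lambda$ has a simple description.

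Our proofs draw on several earlier ideas. To pass from the weight to the polynomials, we divide $P_n$ by the polynomial which vanishes at the $n$ outermost lattice points. This is the exchange of particles and holes used by Baik \textit{et al.} \cite{BKMM}, and it is close to the transformations in \cite{JL}, whose scaling we adopt. The resulting linear equation is a discrete Riemann--Hilbert problem of the kind studied by Borodin \cite{Bor}. In the opposite direction we use the classical entire functions attached to a trace class Jacobi matrix (see the survey \cite{VA}), and we recover the masses from the spectrum and a tail of that matrix. For finite matrices, uniqueness in such mixed inverse problems is due to Hochstadt \cite{Hoch} and to Gesztesy and Simon \cite{GS}. The main new step is a stability estimate for this problem which is uniform in $n$.

\subsection{Notation and previous results in the literature}
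We write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$ for $0\le n\le\infty$. The letter $C$ denotes positive constants which may change from line to line. Whenever $n$ and $N$ occur together, $N=\lfloor n/2\rfloor$.

\begin{definition}
A \emph{mass function} is a map $m:\Lambda\to\mathbb C\setminus\{0\}$ with $\sum_x|m(x)|<\infty$. It is \emph{regular} if all but finitely many of the Hankel determinants of its moments are nonzero. It belongs to the class $\mathcal M(\lambda,\kappa)$ if
\[
\frac{m(q^{k+1})}{m(q^k)}\to\lambda,\qquad \frac{m(-q^k)}{m(q^k)}\to\kappa\qquad\text{as }k\to\infty.
\]
\end{definition}

Positive mass functions are regular. If $m$ is regular and $n$ is large, then $P_n$ exists and is unique, $\gamma_n\ne0$, and Equation \eqref{rec} holds. With $\sigma_N=(-1)^Nq^{N(N-1)}$, we introduce the scaled quantities
\begin{equation}\label{scaled}
\begin{gathered}
A_n=q^{-2N}a_n,\qquad B_n=q^{-N}b_n,\\
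\psi_N(t)=\sigma_N^{-1}P_{2N}(q^Nt),\qquad \varphi_N(t)=\sigma_N^{-1}q^NP_{2N-1}(q^Nt).
\end{gathered}
\end{equation}
We also set
\[
E_N(t)=(q^2t^2;q^2)_N,\qquad E(t)=(q^2t^2;q^2)_\infty .
\]
The zero sets of these functions are $H_N=\{\pm q^{-j}:1\le j\le N\}$ and $H=\{\pm q^{-j}:j\ge1\}$. Note that $\prod_{k=0}^{N-1}(z^2-q^{2k})=\sigma_NE_N(t)$ when $z=q^Nt$.

\begin{definition}
A \emph{rate} is a nonincreasing sequence $\eps_k>0$ such that $\eps_k\to0$ and $\inf_k\eps_{k+1}/\eps_k>0$. The \emph{oscillation} of $v:\Lambda\to\mathbb C\setminus\{0\}$ is
\[
\osc_k(v)=\left|\frac{v(q^{k+1})}{v(q^k)}-1\right|+\left|\frac{v(-q^k)}{v(q^k)}-1\right|.
\]
\end{definition}

Every sequence $\delta_k\to0$ is dominated by a rate with $\eps_k\ge q^{2k}$, for instance $\eps_k=\sup_jq^{2\max(k-j,0)}(|\delta_j|+q^{2j})$. Our results on rates therefore remain true when every $O(\eps)$ is replaced by $o(1)$.

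\begin{definition}\label{def limits}
For $\alpha>-1$ we put $\lambda=q^{1+\alpha}$ and
\[
\gamma^*_{2N}=2(q^2;q^2)_\infty^2\,q^{N(2N-1+\alpha)},\qquad
\gamma^*_{2N-1}=2(q^2;q^2)_\infty^2\,q^{(N-1)(2N-1+\alpha)}.
\]
Thus $a_n^*=\gamma_n^*/\gamma_{n-1}^*$ equals $q^{n-1+\alpha}$ for even $n$ and $q^{n-1}$ for odd $n$. We further put $\psi(t)=\mathcal J_\lambda(t)$ and $\varphi(t)=-q^2t\,\mathcal J_{q^2\lambda}(qt)$, where
\[
\mathcal J_\lambda(t)=\sum_{j=0}^\infty(-1)^jq^{j(j+1)}\frac{(\lambda q^{2j};q^2)_\infty}{(q^2;q^2)_j}\,t^{2j}
\]
is a normalised Hahn--Exton $q$-Bessel function.
\end{definition}

The \emph{admissible} weights $w$ of \cite{JL} are analytic inside a Jordan curve surrounding $\Lambda$, have no zeros on $\Lambda$, and satisfy $w(x)=1+O(x^2)$ at the origin. For these weights it is shown in \cite{JL} that $\psi_N$ and $\varphi_N$ converge locally uniformly with error $O(q^{2N})$, that $P_n(z)$ is approximated by $z^n(z^{-2};q^2)_\infty$ in the outer region, and that $\gamma_n=\gamma_n^*(1+O(q^n))$. It is remarked there that $w(0)=1$ would suffice for analytic $w$, possibly with a different error. It is also remarked that the method gives no information on $b_n$ beyond $b_n=o(q^n)$.

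\subsection{Main results}
Our first result characterises the universal behaviour.

\begin{theorem}\label{thm universal}
Let $\alpha>-1$, let $m(x)=|x|^{1+\alpha}w(x)$ be a mass function, and let $\eps$ be a rate with $q^{2k}=O(\eps_k)$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\osc_k(w)=O(\eps_k)$.
\item $m$ is regular, $a_n=a_n^*(1+O(\eps_N))$ and $b_n=O(q^N\eps_N)$.
\item $m$ is regular, and $\psi_N=\psi+O(\eps_N)$ and $\varphi_N=\varphi+O(\eps_N)$ uniformly on compact subsets of $\mathbb C$.
\end{enumerate}
When these conditions hold,
\begin{equation}\label{norms}
\gamma_n=w(q^N)\,\gamma_n^*\,\bigl(1+O(\eps_N)\bigr).
\end{equation}
Moreover, for each $\eta>0$,
\begin{equation}\label{global}
\frac{\psi_N(t)}{E_N(t)}=\frac{\psi(t)}{E(t)}+O\Bigl(\frac{\eps_N}{1+|t|}\Bigr),\qquad
\frac{\varphi_N(t)}{E_N(t)}=\frac{\varphi(t)}{E(t)}+O\Bigl(\frac{\eps_N}{(1+|t|)^2}\Bigr),
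\end{equation}
uniformly on the set of $t\in\mathbb C$ with $|t-h|\ge\eta|h|$ for all $h\in H$.
\end{theorem}

Equation \eqref{global} covers the inner and outer regions of \cite{JL} together. Condition (i) allows $w$ to tend to zero, to infinity, or to no limit at all.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm universal}, $w(\pm q^k)=1+O(\eps_k)$ if and only if $m$ is regular, $\gamma_n=\gamma_n^*(1+O(\eps_N))$ and $b_n=O(q^N\eps_N)$.
\end{corollary}

The choice $\eps_k=q^{2k}$ shows that analyticity can be removed from the hypotheses of \cite{JL}. It also shows that the remaining condition, $w(x)=1+O(x^2)$ on $\Lambda$, is necessary once the estimate for $b_n$ is included.

Our second result compares two weights with each other. It permits a jump at the origin and errors of any exponential order.

\begin{theorem}\label{thm compare}
Let $m\in\mathcal M(\lambda,\kappa)$ with $0<\lambda<1$ and $\kappa>0$. Then $m$ is regular. For any mass function $\widetilde m=vm$ and any rate $\eps$, the following are equivalent.
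\begin{enumerate}[label={\rm(\roman*)}]
\item $\osc_k(v)=O(\eps_k)$.
\item $\widetilde m$ is regular, $\widetilde A_n-A_n=O(\eps_N)$ and $\widetilde B_n-B_n=O(\eps_N)$.
\end{enumerate}
When these conditions hold, $\widetilde\gamma_n=v(q^N)\gamma_n(1+O(\eps_N))$.
\end{theorem}

Our third result describes the analogue of the Nevai class. We say that a regular mass function has a \emph{periodic limit} if the four sequences $A_{2N}$, $A_{2N+1}$, $B_{2N}$, $B_{2N+1}$ converge and the first two limits are nonzero.

\begin{theorem}\label{thm classify}
A positive mass function has a periodic limit if and only if it belongs to $\mathcal M(\lambda,\kappa)$ for some $0<\lambda\le1$ and $0<\kappa<\infty$. The four limits and the pair $(\lambda,\kappa)$ determine each other. In particular, $\lambda=q^2\lim A_{2N}A_{2N+1}$.
\end{theorem}

We next give the leading term of $b_n$. Fix an odd integer $r\ge1$ and consider the paths from $n$ to $n-1$ which consist of $r$ steps $\pm1$. Give each step $j\to j+1$ the weight $1$ and each step $j\to j-1$ the weight $a_j^*$. Let $V_n$ be the sum over these paths of the products of their weights. Thus $V_n=a_n^*$ if $r=1$, and $V_n=a_n^*(a_{n-1}^*+a_n^*+a_{n+1}^*)$ if $r=3$.

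\begin{theorem}\label{thm b}
Let $m(x)=|x|^{1+\alpha}w(x)$, where $\alpha>-1$ and $\osc_k(w)\to0$. Suppose that $w(x)/w(-x)=1+2\ell x^r+o(x^r)$ as $x=q^k\to0$, with $\ell\in\mathbb C$. Then
\[
b_n=\ell\,(V_{n+1}-V_n)+o\bigl(q^{(r+1)n/2}\bigr).
\]
\end{theorem}

\begin{remark}
For an admissible weight we may take $r=3$ and $\ell=w'''(0)/6$. This gives the behaviour left undetermined in \cite{JL}:
\[
q^{-2n}b_n\to\frac{w'''(0)}{6q^4}\times
\begin{cases}
(1+\lambda)(q^4-\lambda),& n\text{ even},\\
(\lambda+q^2)(\lambda q^2-1),& n\text{ odd}.
\end{cases}
\]
\end{remark}

Since the support is fixed, one might expect the condition on $b_n$ in Theorem \ref{thm universal}(ii) and Corollary \ref{cor} to be redundant, at least for positive weights. Our last result shows that it is not.

\begin{theorem}\label{thm step}
For each $\alpha>-1$ there are constants $w_+,w_->0$, with $w_-/w_+$ arbitrarily large, such that the weight $w(\pm q^k)=w_\pm$ has $\gamma_n=\gamma_n^*(1+O(q^n))$.
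\end{theorem}

\subsection{Outline}
In Section \ref{sec model} we rewrite Equation \eqref{orth} as a linear equation whose data converge as $n\to\infty$. Section \ref{sec proofs} deduces the main results. Their converse parts depend on Proposition \ref{prop inverse}, which is proved independently in Section \ref{sec inverse}. Appendix \ref{app hermite} evaluates the limits in one explicit example, Appendix \ref{app end} treats the endpoint $\lambda=1$, and Appendix \ref{app step} contains the estimate needed for Theorem \ref{thm step}.

\section{Proofs of main results}

\subsection{Deriving the model problem}\label{sec model}
Below, $s$ denotes a point of $\Lambda$ and $h$ a point of $H$. The substitution $z=q^Nt$ takes the lattice to $\Lambda\cup H_N$. On this set we define
\[
\mu_N(t)=\frac{m(q^Nt)}{m(q^N)},\qquad \langle p,p^*\rangle_N=\sum_{t\in\Lambda\cup H_N}p(t)p^*(t)\mu_N(t).
\]
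If $m$ is regular, then for large $N$ we have partial fraction expansions
\begin{equation}\label{partial}
\frac{\psi_N(t)}{E_N(t)}=1+\sum_h\frac{c^\ev_N(h)}{t-h},\qquad
\frac{\varphi_N(t)}{E_N(t)}=\sum_h\frac{c^\od_N(h)}{t-h},
\end{equation}
where $c_N^\ev$ and $c_N^\od$ are supported on $H_N$ and $\sum_hc^\od_N(h)=1$. Set
\[
G_N^\ev=\langle\psi_N,\psi_N\rangle_N,\quad G_N^\od=\langle\varphi_N,\varphi_N\rangle_N,\quad
\beta^\ev_N=\sum_hc^\ev_N(h),\quad\beta^\od_N=\sum_hh\,c^\od_N(h).
\]
Write $P_n(z)=z^n+\zeta_nz^{n-1}+\cdots$, so that $b_n=\zeta_n-\zeta_{n+1}$. Equations \eqref{scaled} and \eqref{partial} give
\begin{equation}\label{gammaG}
\begin{aligned}
\gamma_{2N}&=\sigma_N^2\,m(q^N)\,G_N^\ev,&\qquad \zeta_{2N}&=q^N\beta_N^\ev,\\
\gamma_{2N-1}&=q^{-2N}\sigma_N^2\,m(q^N)\,G_N^\od,& \zeta_{2N-1}&=q^N\beta_N^\od.
\end{aligned}
\end{equation}
As $\sigma_{N+1}=-q^{2N}\sigma_N$, it follows that
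\begin{equation}\label{AB}
\begin{aligned}
A_{2N}&=\frac{G_N^\ev}{G_N^\od},&\qquad A_{2N+1}&=\frac{m(q^{N+1})}{q^2m(q^N)}\,\frac{G_{N+1}^\od}{G_N^\ev},\\
B_{2N}&=\beta_N^\ev-q\beta_{N+1}^\od,& B_{2N+1}&=q(\beta_{N+1}^\od-\beta_{N+1}^\ev).
\end{aligned}
\end{equation}
In the same variables, Equation \eqref{rec} reads
\begin{equation}\label{transfer}
\begin{aligned}
\varphi_{N+1}(t/q)&=-q(t-B_{2N})\psi_N(t)+qA_{2N}\varphi_N(t),\\
\psi_{N+1}(t/q)&=q^{-1}(t-B_{2N+1})\varphi_{N+1}(t/q)+A_{2N+1}\psi_N(t).
\end{aligned}
\end{equation}

We shall express $G_N$, $c_N$ and $\beta_N$, for both parities, as fixed holomorphic functions of the data
\[
\rho_N(s)=\mu_N(s)E_N(s)^2,\qquad
\rho_N(h)=\begin{cases}\mu_N(h)^{-1}E_N'(h)^{-2},&h\in H_N,\\0,&h\notin H_N.\end{cases}
\]
These data lie in the Banach space $\mathcal X$ of functions $\rho:\Lambda\cup H\to\mathbb C$ with norm $\|\rho\|=\sum_x(1+|x|)|\rho(x)|$. For $\rho\in\mathcal X$, define an operator $K_\rho$ on $\ell^\infty(\Lambda\cup H)$ by
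\[
(K_\rho\xi)(s)=\sum_h\frac{\rho(h)\xi(h)}{s-h},\qquad (K_\rho\xi)(h)=\sum_s\frac{\rho(s)\xi(s)}{h-s}.
\]
Since $|s-h|\ge q^{-1}-1$, we have $\|K_\rho\|\le C\|\rho\|$. Approximating $\rho$ by finitely supported functions shows that $K_\rho$ is compact.

\begin{definition}
Let $\mathcal U$ be the set of $\rho\in\mathcal X$ for which $I-K_\rho$ is invertible and the sums $\sum_s\rho(s)\xi^\ev(s)$ and $\sum_h\rho(h)\xi^\od(h)$ are nonzero, where
\[
\xi^\ev=(I-K_\rho)^{-1}1_\Lambda,\qquad \xi^\od=(I-K_\rho)^{-1}1_H.
\]
For $\rho\in\mathcal U$ we define
\begin{align*}
G^\ev&=\sum_s\rho(s)\xi^\ev(s),& c^\ev&=\rho\,\xi^\ev1_H,&\beta^\ev&=\sum_hc^\ev(h),\\
G^\od&=\Bigl(\sum_h\rho(h)\xi^\od(h)\Bigr)^{-1},& c^\od&=G^\od\rho\,\xi^\od1_H,&\beta^\od&=\sum_hh\,c^\od(h).
\end{align*}
\end{definition}

The set $\mathcal U$ is open. These six maps are holomorphic on it, with $c^\ev$ and $c^\od$ taking values in $\mathcal X$. In particular, they are locally Lipschitz.

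\begin{lemma}\label{lem linear}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item Every strictly positive $\rho\in\mathcal X$ belongs to $\mathcal U$.
\item If $\rho_N\in\mathcal U$ for all large $N$, then $m$ is regular, and for large $N$ the quantities $G_N^\ev,G_N^\od,c_N^\ev,c_N^\od,\beta_N^\ev,\beta_N^\od$ are the values of the six maps at $\rho_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel $1/(s-h)$ is antisymmetric, so
\[
\sum_x\rho(x)\,\xi(x)\,\bigl((I-K_\rho)\xi\bigr)(x)=\sum_x\rho(x)\xi(x)^2 .
\]
As $K_\rho$ is real, this shows that $I-K_\rho$ is injective. It is then invertible, by the Fredholm alternative. Taking $\xi=\xi^\ev$ and $\xi=\xi^\od$ shows that the two sums in the definition of $\mathcal U$ are positive.

(b) Every polynomial of degree at most $2N$ can be written uniquely as $p=E_Nu$, with $u(t)=\delta+\sum_{h\in H_N}c(h)/(t-h)$. For $h\in H_N$ we have $p(h)=c(h)E_N'(h)$, and therefore
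\[
\Bigl\langle p,\frac{E_N(t)}{t-h}\Bigr\rangle_N=\frac{c(h)}{\rho_N(h)}-\sum_s\frac{\rho_N(s)u(s)}{h-s},\qquad
\langle p,E_N\rangle_N=\sum_s\rho_N(s)u(s).
\]
The polynomials $E_N(t)/(t-h)$ form a basis of those of degree less than $2N$. Hence the relations $u(s)=\xi(s)$ and $c(h)=\rho_N(h)\xi(h)$ give a bijection between the solutions of $(I-K_{\rho_N})\xi=\delta1_\Lambda+\delta'1_H$ and the polynomials $p=E_Nu$ with $u(\infty)=\delta$ and
\[
\langle p,p^*\rangle_N=\delta'\lim_{t\to\infty}\frac{t\,p^*(t)}{E_N(t)}\qquad\text{whenever }\deg p^*<2N .
\]
(The values of $\xi$ on $H\setminus H_N$ are determined by the equation and play no other role.)

The case $(\delta,\delta')=(0,0)$ shows that the Hankel determinant of order $2N$ is nonzero. The case $(1,0)$ gives $p=\psi_N$ and $\langle\psi_N,\psi_N\rangle_N=\langle\psi_N,E_N\rangle_N=G^\ev(\rho_N)\neq0$, so the determinant of order $2N+1$ is nonzero too. Thus $m$ is regular. The case $(0,1)$ gives $p=\varphi_N/G^\od(\rho_N)$ and $\langle p,\varphi_N\rangle_N=1$. All six identities follow.
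\end{proof}

We now let $N\to\infty$. For $0<\lambda\le1$ and $\kappa>0$, put $\mu_{\lambda,\kappa}(q^k)=\lambda^k$ and $\mu_{\lambda,\kappa}(-q^k)=\kappa\lambda^k$ for $k\in\mathbb Z$. The data of the model problem are
\[
\rho_{\lambda,\kappa}(s)=\mu_{\lambda,\kappa}(s)E(s)^2,\qquad \rho_{\lambda,\kappa}(h)=\mu_{\lambda,\kappa}(h)^{-1}E'(h)^{-2}.
\]
If $m\in\mathcal M(\lambda,\kappa)$, then $\rho_N\to\rho_{\lambda,\kappa}$ pointwise. For any fixed $\nu>\lambda$ we also have $|\mu_N(\pm q^k)|\le C\nu^k$ for $k\ge0$, and $|\mu_N(\pm q^{-j})|^{-1}\le C^j$ for $1\le j\le N$. Since $|E_N(s)|\le1$ and
\[
|E_N'(\pm q^{-j})|=2q^{2j-j^2}(q^2;q^2)_{j-1}(q^2;q^2)_{N-j},
\]
we obtain, uniformly in $N$,
\begin{equation}\label{dominate}
|\rho_N(\pm q^k)|\le C\nu^k\quad(k\ge0),\qquad |\rho_N(\pm q^{-j})|\le C^jq^{2j^2}\quad(j\ge1).
\end{equation}

\begin{lemma}\label{lem data}
Let $m\in\mathcal M(\lambda,\kappa)$ with $0<\lambda<1$ and $\kappa>0$.
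\begin{enumerate}[label={\rm(\alph*)}]
\item $\rho_N\to\rho_{\lambda,\kappa}$ in $\mathcal X$, and $\rho_{\lambda,\kappa}\in\mathcal U$.
\item If $\widetilde m=vm$ and $\osc_k(v)=O(\eps_k)$ for a rate $\eps$, then $\|\widetilde\rho_N-\rho_N\|=O(\eps_N)$.
\item If $m$ is a constant multiple of $\mu_{\lambda,\kappa}$, then $\|\rho_N-\rho_{\lambda,\kappa}\|=O(q^{2N})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\nu<1$ in Equation \eqref{dominate}. Part (a) follows from dominated convergence and Lemma \ref{lem linear}(a).

For (b), note that $\widetilde\rho_N(x)/\rho_N(x)$ equals $v(q^Nx)/v(q^N)$ on $\Lambda$, and the reciprocal of this on $H_N$. At $x=\pm q^k\in\Lambda$ it is a product of at most $k+1$ factors, each within $C\eps_N$ of $1$. So it differs from $1$ by at most $C(k+1)(1+C\eps_N)^k\eps_N$. At $x=\pm q^{-j}\in H_N$ it is a product of at most $j+1$ bounded factors, each within $C\eps_{N-j}$ of $1$. As $\eps_{N-j}\le C^j\eps_N$, it differs from $1$ by at most $C^j\eps_N$. Summing against Equation \eqref{dominate} proves (b).

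In case (c), the identity $E(t)=E_N(t)E(q^Nt)$ gives
\[
\rho_N(s)=\rho_{\lambda,\kappa}(s)E(q^Ns)^{-2},\qquad\rho_N(h)=\rho_{\lambda,\kappa}(h)E(q^Nh)^2
\]
for all $s\in\Lambda$ and $h\in H$. The claim follows because $0\le E(x)\le1$ and $1-E(x)\le Cx^2$ on $\Lambda\cup H$.
\end{proof}

\subsection{Proofs of the theorems}\label{sec proofs}
The converse statements rest on the following result, which is proved in Section \ref{sec inverse}.

\begin{proposition}\label{prop inverse}
Let $m$ be a regular mass function with a periodic limit.
\begin{enumerate}[label={\rm(\alph*)}]
\item $m\in\mathcal M(\lambda,\kappa)$ for some $\lambda,\kappa\in\mathbb C\setminus\{0\}$ which depend only on the four limits.
\item If $\widetilde m$ is regular, and $\widetilde A_n-A_n$ and $\widetilde B_n-B_n$ are $O(\eps_N)$ for a rate $\eps$, then $\osc_k(\widetilde m/m)=O(\eps_k)$.
\end{enumerate}
\end{proposition}

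\begin{proof}[Proof of Theorem \ref{thm compare}]
By Lemmas \ref{lem linear} and \ref{lem data}(a), $m$ is regular. By Equation \eqref{AB}, it has a periodic limit which depends only on $(\lambda,\kappa)$.

If (i) holds, then $\rho_N$ and $\widetilde\rho_N$ tend to the same point of $\mathcal U$ and differ by $O(\eps_N)$. The six maps are Lipschitz near that point, so Equations \eqref{gammaG} and \eqref{AB} give (ii) and the formula for $\widetilde\gamma_n$. Conversely, (ii) implies (i) by Proposition \ref{prop inverse}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm universal}]
By Lemma \ref{lem data}(a), the values of the six maps at $\rho_{\lambda,1}$ can be computed from any one member of $\mathcal M(\lambda,1)$. The example in Appendix \ref{app hermite} gives
\begin{equation}\label{values}
\begin{gathered}
G^\ev=2(q^2;q^2)_\infty^2,\qquad G^\od=q^2\lambda^{-1}G^\ev,\qquad\beta^\ev=\beta^\od=0,\\
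1+\sum_h\frac{c^\ev(h)}{t-h}=\frac{\psi(t)}{E(t)},\qquad\sum_h\frac{c^\od(h)}{t-h}=\frac{\varphi(t)}{E(t)}.
\end{gathered}
\end{equation}

Assume (i). Parts (b) and (c) of Lemma \ref{lem data}, applied to $|x|^{1+\alpha}$ with $v=w$, show that $\|\rho_N-\rho_{\lambda,1}\|=O(\eps_N)$. Equations \eqref{gammaG}, \eqref{AB} and \eqref{values} then give (ii) and Equation \eqref{norms}.

We also have $\|c_N^\ev-c^\ev\|+\|c_N^\od-c^\od\|=O(\eps_N)$. If $|t-h|\ge\eta|h|$, then $1+|t|\le(1+2/\eta)|t-h|$. Hence, by Equation \eqref{partial}, both errors in Equation \eqref{global} are $O(\eps_N/(1+|t|))$. The second error gains a further factor $1/t$, because $\Delta=c_N^\od-c^\od$ has sum zero and so
\[
\sum_h\frac{\Delta(h)}{t-h}=\frac1t\sum_h\frac{h\Delta(h)}{t-h}.
\]
This proves Equation \eqref{global}. On each circle $|t|=q^{-j-1/2}$ we have $E_N=E+O(q^{2N})$, so (iii) follows from the maximum principle.

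Assume (iii). Taking the value and the first derivative of Equation \eqref{transfer} at $t=0$ gives one $2\times2$ linear system for $(A_{2N},B_{2N})$ and another for $(A_{2N+1},B_{2N+1})$. Their coefficients converge with error $O(\eps_N)$. The limiting systems are nonsingular, since $\psi(0)\varphi'(0)\ne0$ and $\psi'(0)=\varphi(0)=0$. Thus $A_n$ and $B_n$ converge along each parity, with error $O(\eps_N)$, to limits which do not depend on $w$. The weight $w=1$ satisfies (i), and hence both (ii) and (iii), so these are the limits stated in (ii).

Finally, assume (ii). Since $w=1$ also satisfies (ii), Theorem \ref{thm compare} with reference mass function $|x|^{1+\alpha}$ gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $w(\pm q^k)=1+O(\eps_k)$, then (i) holds, and the estimates follow. Conversely, the estimates for $\gamma_n$ and $b_n$ imply (ii). Equation \eqref{norms} then gives $w(q^k)=1+O(\eps_k)$, and (i) gives the same for $w(-q^k)$.
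\end{proof}

\begin{proof}[Proof of Theorem \ref{thm classify}]
Suppose that $m>0$ has a periodic limit. By Proposition \ref{prop inverse}(a), $m\in\mathcal M(\lambda,\kappa)$ with nonzero $\lambda$ and $\kappa$ determined by the four limits. Positivity gives $\lambda,\kappa>0$, and summability gives $\lambda\le1$.

Conversely, let $m\in\mathcal M(\lambda,\kappa)$. Then $G_N^\ev$ and $G_N^\od$ tend to positive limits, $\beta_N^\ev$ and $\beta_N^\od$ converge, and all these limits depend only on $(\lambda,\kappa)$. This follows from Lemmas \ref{lem linear} and \ref{lem data}(a) if $\lambda<1$, and from Lemma \ref{lem end} if $\lambda=1$. Equation \eqref{AB} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm b}]
Let $\bar\rho_N$ be the data of the even mass function $m(|x|)$, which belongs to $\mathcal M(\lambda,1)$. By symmetry, $\beta^\ev$ and $\beta^\od$ vanish at $\bar\rho_N$. The quotient $v(x)=m(x)/m(|x|)$ equals $1$ for $x>0$ and $1-2\ell|x|^r+o(|x|^r)$ for $x<0$. In particular $|v(x)^{\pm1}-1|\le C|x|^r$ on $\Lambda$. By Equation \eqref{dominate} and dominated convergence,
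\[
q^{-rN}(\rho_N-\bar\rho_N)\to\ell\dot\rho\quad\text{in }\mathcal X.
\]
Here $\dot\rho(x)=0$ for $x>0$, and $\dot\rho(x)=\mp2|x|^r\rho_{\lambda,1}(x)$ for $x<0$, with the upper sign on $\Lambda$ and the lower sign on $H$. As $\beta^\ev$ and $\beta^\od$ are continuously differentiable near $\rho_{\lambda,1}$,
\begin{equation}\label{betalimit}
q^{-rN}\beta_N^\ev\to\ell\,d^\ev,\qquad q^{-rN}\beta_N^\od\to\ell\,d^\od,
\end{equation}
where $d^\ev$ and $d^\od$ depend only on $q$, $\alpha$ and $r$.

To find these constants we use the Toda deformation $w(x)=e^{\tau x^r}$, for which $\ell=\tau$. Its data satisfy $\|\rho_N(\tau)-\rho_N(0)\|=O(q^{rN})$ uniformly for $|\tau|<1$. For large $N$, the left sides of Equation \eqref{betalimit} are therefore holomorphic and uniformly bounded in this disc. By Vitali's theorem, their derivatives at $\tau=0$ tend to $d^\ev$ and $d^\od$.

On the other hand, $P_n(\,\cdot\,;\tau)$ is orthogonal to $P_{n-1}(\,\cdot\,;0)$ for the deformed weight. Differentiating this relation at $\tau=0$ gives
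\[
\partial_\tau\zeta_n\big|_{\tau=0}=-\frac1{\gamma_{n-1}}\sum_{x\in\Lambda}x^rP_n(x)P_{n-1}(x)|x|^{1+\alpha}.
\]
This is minus the coefficient of $P_{n-1}$ in $x^rP_n$. For $w=1$ we have $b_j=0$ and $a_j/a_j^*\to1$, so $r$ applications of Equation \eqref{rec} show that it equals $-V_n(1+o(1))$. Since $V_{n+2}=q^{r+1}V_n$, Equation \eqref{gammaG} yields $d^\ev=-q^{-(r+1)N}V_{2N}$ and $d^\od=-q^{-(r+1)N}V_{2N-1}$.

For the given weight, Equation \eqref{betalimit} now reads $\zeta_n=-\ell V_n+o(q^{(r+1)n/2})$. The theorem follows from $b_n=\zeta_n-\zeta_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm step}]
Let $\mathcal A(\kappa)=G^\ev(\rho_{\lambda,\kappa})/G^\od(\rho_{\lambda,\kappa})$. This is a positive continuous function of $\kappa>0$. For $m=\mu_{\lambda,\kappa}$, Equation \eqref{AB} gives
\[
A_{2N}\to\mathcal A(\kappa),\qquad A_{2N+1}\to\lambda q^{-2}/\mathcal A(\kappa).
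\]
Lemma \ref{lem step} therefore provides $\kappa_d\to\infty$ such that $\mathcal A(\kappa_d)\to0$ along even $d$ and $\mathcal A(\kappa_d)\to\infty$ along odd $d$. Hence $\mathcal A(\kappa)=\lambda q^{-2}$ for arbitrarily large $\kappa$. For such a $\kappa$, take $w_+=2(q^2;q^2)_\infty^2/G^\ev(\rho_{\lambda,\kappa})$ and $w_-=\kappa w_+$. Equation \eqref{gammaG} and Lemma \ref{lem data}(c) give $\gamma_n=\gamma_n^*(1+O(q^n))$.
\end{proof}

\section{On the recovery of the masses from the recurrence coefficients}\label{sec inverse}
In this section we prove Proposition \ref{prop inverse}. We first derive an identity which links $(P_n,P_{n-1})$ to the lattice and to the recurrence coefficients of index at least $n$. We then show that this identity determines the scaled polynomials in a stable way.

\subsection{Tail determinants}
Let $a_j\ne0$ and $b_j$ be complex numbers with $a_j=O(q^j)$ and $b_j=O(q^{j/2})$. Define
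\[
F_n(z)=\sum_{\mathcal D}\ \prod_{\{j\}\in\mathcal D}\Bigl(-\frac{b_j}z\Bigr)\prod_{\{j,j+1\}\in\mathcal D}\Bigl(-\frac{a_{j+1}}{z^2}\Bigr),
\]
where $\mathcal D$ runs over the finite families of pairwise disjoint sets of the form $\{j\}$ or $\{j,j+1\}$ with $j\ge n$. This is the Fredholm determinant of a tail of the Jacobi matrix. The empty family contributes $1$, and the series is dominated by the expansion of
\begin{equation}\label{Fbound}
\prod_{j\ge n}\bigl(1+|b_j/z|\bigr)\bigl(1+|a_{j+1}/z^2|\bigr).
\end{equation}
So $F_n$ is an entire function of $1/z$ of order zero, $F_n(\infty)=1$, and $F_n(z)\to1$ as $n\to\infty$ for each $z\neq0$. Sorting the families according to how they cover the index $n$ gives
\begin{equation}\label{Frec}
F_n=(1-b_n/z)F_{n+1}-a_{n+1}z^{-2}F_{n+2}.
\end{equation}

\begin{lemma}\label{lem F}
The functions $F_n$ and $F_{n+1}$ have no common zero, and $F_{n+1}/F_n$ is not meromorphic at $z=0$.
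\end{lemma}

\begin{proof}
By Equation \eqref{Frec}, a common zero would be a zero of every $F_j$ with $j\ge n$. This is impossible, since $F_j\to1$.

Put $r_j=a_jF_{j+1}/(zF_j)$. Then $r_j\sim a_j/z$ at infinity, and $r_{j+1}=z-b_j-a_j/r_j$. If $r_n$ were meromorphic at $0$, it would be rational, with numerator of degree one less than its denominator. That numerator is a denominator for $r_{n+1}$. Repeating the argument, we would reach a polynomial $r_j$, contradicting $r_j\sim a_j/z$.
\end{proof}

From now on, $m$ is regular and has a periodic limit, so the construction applies to its recurrence coefficients for large $n$. Let
\[
Q_n(z)=\sum_{x\in\Lambda}\frac{P_n(x)m(x)}{z-x},\qquad f(z)=(z^{-2};q^2)_\infty.
\]

\begin{lemma}\label{lem Q}
For all large $n$,
\begin{align}
f(z)&=z^{-n}P_n(z)F_n(z)-a_nz^{-n-1}P_{n-1}(z)F_{n+1}(z),\label{bezout}\\
f(z)Q_n(z)&=\gamma_nz^{-n-1}F_{n+1}(z).\label{QF}
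\end{align}
\end{lemma}

\begin{proof}
Let $R_n=\gamma_nz^{-n-1}F_{n+1}$. For large $n$, each of $P_n$, $Q_n$ and $R_n$ solves Equation \eqref{rec}. For any two solutions, the Casoratian $W(y,y^*)=(y_ny^*_{n-1}-y_{n-1}y^*_n)/\gamma_{n-1}$ is independent of $n$.

By orthogonality, $Q_n=\gamma_nz^{-n-1}(1+O(1/z))$ at infinity. Thus $W(Q,R)=O(z^{-2n-1})$ for every large $n$, and so $W(Q,R)=0$. The definition of $Q_n$ shows that $W(P,Q)$ is a polynomial, and it tends to $1$ at infinity, so $W(P,Q)=1$. It follows that $R_n=W(P,R)\,Q_n$.

The function $W(P,R)$ is the right side of Equation \eqref{bezout}. It is entire in $1/z$, has order zero, and equals $1$ at infinity. It remains to locate its zeros. By Lemma \ref{lem F}, the vector $(R_n,R_{n-1})$ is holomorphic and nowhere zero in $\mathbb C\setminus\{0\}$. The vector $(Q_n,Q_{n-1})$ is holomorphic there except for at most simple poles at the points $x\in\Lambda$, with residues $m(x)(P_n(x),P_{n-1}(x))$. None of these residues vanishes, since otherwise $W(P,Q)$ would vanish at $x$. Hence the zeros of $W(P,R)$ are exactly the points of $\Lambda$, and they are simple. Hadamard's factorisation theorem gives $W(P,R)=f$.
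\end{proof}

To rescale these identities, define
\[
\Psi_N(t)=\begin{bmatrix}\psi_N(t)\\\varphi_N(t)\end{bmatrix},\qquad
S_N(t)=\begin{bmatrix}A_{2N}\,t^{-1}F_{2N+1}(q^Nt)\\F_{2N}(q^Nt)\end{bmatrix},\qquad g_N=E_Nf.
\]
For $z=q^Nt$ we have $z^{2N}f(z)=\sigma_Ng_N(t)$. Equation \eqref{bezout} with $n=2N$ thus becomes
\begin{equation}\label{det}
\det(\Psi_N,S_N)=g_N.
\end{equation}
The right side is the same for every $m$. Evaluating Equation \eqref{QF} at $z=q^Ns$, for $n=2N$ and $n=2N-1$, gives
\begin{equation}\label{mass}
S_N(s)=\omega_N(s)\,g_N'(s)\,\Psi_N(s),\qquad \omega_N(s)=\frac{\sigma_N^2\,m(q^Ns)}{q^{2N}\gamma_{2N-1}},\qquad s\in\Lambda.
\end{equation}

The functions $F_{2N}(q^Nt)$ and $F_{2N+1}(q^Nt)$ are the tail determinants $F_0(t)$ and $F_1(t)$ formed from the sequences $q^{2\lfloor j/2\rfloor}A_{2N+j}$ and $q^{\lfloor j/2\rfloor}B_{2N+j}$, $j\ge0$. On $|t|\ge q$, their derivatives with respect to any one term of these sequences are uniformly bounded, by Equation \eqref{Fbound}. Hence $S_N$ is, uniformly on $|t|\ge q$, a Lipschitz function of $(A_j,B_j)_{j\ge2N}$ on bounded subsets of $\ell^\infty$.

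In particular, $S_N\to S$ uniformly on $|t|\ge q$, where $S$ is formed in the same way from the four limits. The vector $S$ is holomorphic in $\mathbb C\setminus\{0\}$. By Lemma \ref{lem F} it is nowhere zero, and the quotient of its entries is not meromorphic at the origin.

\subsection{Uniqueness and stability}
We write $\|u\|_R=\max_{|t|=R}|u(t)|$. The second part of the next lemma is a compactness inequality of Ehrling's type.

\begin{lemma}\label{lem ehrling}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item If $u$ is a holomorphic $\mathbb C^2$-valued function on $|t|<1/q$ and $\det(u,S)=0$ on $|t|=1$, then $u=0$.
\item For each $\theta>0$ there are $C_\theta$ and $N_\theta$ such that
\[
\|u\|_1\le\theta\|u\|_{1/q}+C_\theta\|\det(u,S_N)\|_1
\]
for all $N\ge N_\theta$ and all entire $\mathbb C^2$-valued functions $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The determinant vanishes throughout $0<|t|<1/q$. If $u\ne0$, then the quotient of the entries of $S$ equals that of the entries of $u$. It is then meromorphic at $0$, which is a contradiction.

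(b) Otherwise there are $N_j\to\infty$ and entire functions $u_j$ with
\[
\|u_j\|_1=1,\qquad\|u_j\|_{1/q}\le1/\theta,\qquad\|\det(u_j,S_{N_j})\|_1\le1/j.
\]
By Montel's theorem, a subsequence converges locally uniformly in $|t|<1/q$. Its limit has $\|u\|_1=1$ and $\det(u,S)=0$ on the unit circle, contradicting (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop inverse}]
(a) Equation \eqref{transfer} can be written as
\begin{equation}\label{T}
\Psi_{N+1}(t/q)=T_N(t)\Psi_N(t).
\end{equation}
The entries of $T_N$ are polynomials in $t$ and the four scaled coefficients, and $\det T_N=qA_{2N}A_{2N+1}$. So $T_N\to T$, where $\det T$ is a nonzero constant. In particular, $\|\Psi_{N+1}\|_{1/q}\le M\|\Psi_N\|_1$ for some constant $M$.

Apply Lemma \ref{lem ehrling}(b) to $\Psi_{N+1}$ with $\theta=1/(2M)$, and use Equation \eqref{det}. For large $N$ this gives
\[
\|\Psi_{N+1}\|_1\le\tfrac12\|\Psi_N\|_1+C.
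\]
Hence $\Psi_N$ is bounded on the unit disc, and then on every disc by Equation \eqref{T}. Every locally uniform limit point $\Psi$ is entire and satisfies $\det(\Psi,S)=g$, where $g=Ef$. By Lemma \ref{lem ehrling}(a) there is only one such function. Thus $\Psi_N\to\Psi$, and $\Psi$ depends only on the four limits.

We have $\Psi(t/q)=T(t)\Psi(t)$. If $\Psi$ vanished at some $s\ne0$, it would vanish at $q^ks$ for all $k\ge0$, and hence identically. This is impossible because $g\not\equiv0$. So for $s\in\{1,-1,q\}$, none of $\Psi(s)$, $S(s)$ and $g'(s)$ is zero. By Equation \eqref{mass}, $\omega_N(s)$ tends to a nonzero limit determined by the four limits. Part (a) follows, since
\begin{equation}\label{ratios}
\frac{m(q^{N+1})}{m(q^N)}=\frac{\omega_N(q)}{\omega_N(1)},\qquad\frac{m(-q^N)}{m(q^N)}=\frac{\omega_N(-1)}{\omega_N(1)}.
\end{equation}

(b) The mass function $\widetilde m$ has the same periodic limit, so $\widetilde\Psi_N\to\Psi$ as well. We have $\widetilde T_N-T_N=O(\eps_N)$ on the unit circle. As $\eps$ is nonincreasing, we also have $\widetilde S_N-S_N=O(\eps_N)$ on $|t|\ge q$. Put $u_N=\widetilde\Psi_N-\Psi_N$. Equations \eqref{T} and \eqref{det}, applied to both mass functions, give
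\begin{gather*}
\|u_{N+1}\|_{1/q}\le M\|u_N\|_1+C\eps_N,\\
\|\det(u_N,S_N)\|_1=\|\det(\widetilde\Psi_N,S_N-\widetilde S_N)\|_1\le C\eps_N.
\end{gather*}
Choose $\theta$ so that $2\theta M=\inf_k\eps_{k+1}/\eps_k$. Lemma \ref{lem ehrling}(b) then yields, for large $N$,
\[
\frac{\|u_{N+1}\|_1}{\eps_{N+1}}\le\frac12\,\frac{\|u_N\|_1}{\eps_N}+C.
\]
Therefore $u_N=O(\eps_N)$ on the closed unit disc. By Equation \eqref{mass}, $\widetilde\omega_N(s)/\omega_N(s)=1+O(\eps_N)$ for $s\in\{1,-1,q\}$. Equation \eqref{ratios} now gives $\osc_N(\widetilde m/m)=O(\eps_N)$.
\end{proof}

\section{Conclusion}
We have shown that the ratios of neighbouring masses near $\pm q^{n/2}$ and the scaled recurrence coefficients of index near $n$ carry the same asymptotic information, with errors of the same order. The universal behaviour found in \cite{JL} is the case $\kappa=1$ of this correspondence. For positive weights, every other periodic limit comes from a jump at the origin or from the endpoint $\lambda=1$.

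Some questions remain. For $\kappa\ne1$ we have described the limits through a linear equation, but we have not found closed forms for them. We have not estimated the rate of convergence when $\lambda=1$. It would also be interesting to know whether the argument of Section \ref{sec inverse} has a counterpart for the multiple orthogonal polynomials of \cite{LL}.

\appendix

\section{Generalised discrete $q$-Hermite polynomials}\label{app hermite}
We verify Equation \eqref{values}. For $0<\lambda<1$, the monic little $q$-Laguerre polynomials in base $q^2$ are
\[
L_N(y;\lambda)=\sigma_N(\lambda;q^2)_N\sum_{j=0}^N\frac{(q^{-2N};q^2)_j\,(q^2y)^j}{(q^2;q^2)_j(\lambda;q^2)_j}.
\]
They are orthogonal for the masses $\lambda^k/(q^2;q^2)_k$ at $y=q^{2k}$, $k\ge0$, with squared norms $\sigma_N^2\lambda^N(q^2;q^2)_N(\lambda;q^2)_N/(\lambda;q^2)_\infty$; see \cite[Section 14.20]{KLS}.

Take $m(x)=|x|^{1+\alpha}E(x)$, so that $m(\pm q^k)=\lambda^k(q^2;q^2)_\infty/(q^2;q^2)_k$. Then $m\in\mathcal M(\lambda,1)$, and
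\[
P_{2N}(z)=L_N(z^2;\lambda),\qquad P_{2N-1}(z)=zL_{N-1}(z^2;q^2\lambda).
\]
Thus $\beta_N^\ev=\beta_N^\od=0$. Inserting the norms into Equation \eqref{gammaG} gives $G_N^\ev\to2(q^2;q^2)_\infty^2$ and $G_N^\od\to2q^2\lambda^{-1}(q^2;q^2)_\infty^2$.

Finally, $q^{2Nj}(q^{-2N};q^2)_j=\prod_{i=0}^{j-1}(q^{2N}-q^{2i})$ has modulus at most $q^{j(j-1)}$ and tends to $(-1)^jq^{j(j-1)}$. By dominated convergence, $\psi_N\to\psi$ and $\varphi_N\to\varphi$, with the limits given in Definition \ref{def limits}. Letting $N\to\infty$ in Equation \eqref{partial} gives the last line of Equation \eqref{values}.

\section{The endpoint $\lambda=1$}\label{app end}
When $\lambda=1$ the model data are not summable, so we use the extremal property of orthogonal polynomials in place of Lemma \ref{lem linear}.

\begin{lemma}\label{lem end}
Let $m\in\mathcal M(1,\kappa)$ be positive, with $\kappa>0$. Then $G_N^\ev$ and $G_N^\od$ tend to positive limits, and $c_N^\ev$ and $c_N^\od$ converge in $\mathcal X$. The limits depend only on $q$ and $\kappa$.
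\end{lemma}

\begin{proof}
For a real function $c$ on $H$, let $u_c(t)=\delta+\sum_hc(h)/(t-h)$. In the even case we take $\delta=1$. In the odd case we take $\delta=0$ and consider only those $c$ with $\sum_hc(h)=1$. In either case, $c_N$ minimises
\[
\mathcal E_N(c)=\langle E_Nu_c,E_Nu_c\rangle_N=\sum_{h\in H_N}\frac{c(h)^2}{\rho_N(h)}+\sum_s\rho_N(s)u_c(s)^2
\]
among the functions supported on $H_N$, and the minimum is $G_N$.

Define $\mathcal E$ in the same way from $\rho=\rho_{1,\kappa}$, on the Hilbert space of those $c$ with $\sum_hc(h)^2/\rho(h)<\infty$. This space embeds continuously in $\ell^1(H)$. On $\Lambda$, the function $\rho$ lies between two positive constants, and
\[
u_c(s)-u_c(0)=s\sum_h\frac{c(h)}{h(s-h)}.
\]
Hence $\mathcal E(c)$ is finite exactly when $u_c(0)=0$. These $c$ form a nonempty closed affine subspace which does not contain $0$, and $\mathcal E$ is continuous and strictly convex on it. Its finitely supported elements are dense in it, because after truncating we can restore the one or two linear constraints by adjusting $c(\pm q^{-1})$.

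For such an element, Equation \eqref{dominate} with $\nu=1/q$ gives $\rho_N(s)u_c(s)^2\le C|s|$, and so $\mathcal E_N(c)\to\mathcal E(c)$. Therefore $\limsup G_N\le\inf\mathcal E<\infty$.

In particular $c_N(h)^2\le C\rho_N(h)$, so the sequence $c_N$ is precompact in $\mathcal X$ by Equation \eqref{dominate}. If a subsequence converges to $c$, then Fatou's lemma gives $\mathcal E(c)\le\liminf G_N$ along that subsequence. Thus $c$ is the unique minimiser of $\mathcal E$. It follows that $c_N\to c$ and $G_N\to\mathcal E(c)>0$.
\end{proof}

\section{An estimate for step weights}\label{app step}

\begin{lemma}\label{lem step}
Let $0<\lambda<1$, let $d\ge1$ be an integer, and put $\kappa_d=\lambda^{-d}q^{-d(d-1)}$. For $m=\mu_{\lambda,\kappa_d}$ we have $A_n\le Cq^d$ whenever $n\ge d$ and $n-d$ is even. Here $C$ depends only on $q$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $Z\subset\Lambda$ have $n$ points, and let $\pi(z)=\prod_{x\in Z}(z-x)$. The extremal property of $P_n$ bounds $\gamma_n$ by the squared norm of $\pi$. Lagrange interpolation gives $\sum_{x\in Z}P_{n-1}(x)/\pi'(x)=1$, which bounds $1/\gamma_{n-1}$ through the Cauchy--Schwarz inequality. Together, these give
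\begin{equation}\label{twosums}
a_n\le\Bigl(\sum_{x\notin Z}m(x)\pi(x)^2\Bigr)\Bigl(\sum_{x\in Z}\frac1{m(x)\pi'(x)^2}\Bigr).
\end{equation}
Write $n=2i+d$ and take $Z=\{q^k:0\le k<i\}\cup\{-q^k:0\le k<i+d\}$. Then
\[
\Phi(t):=\frac{\pi(q^it)}{\pi(0)}=\prod_{l=1}^i(1-q^lt)\prod_{l=1-d}^i(1+q^lt).
\]
Let $e(j)=j(j-1)/2$ for $j\ge1$, and $e(j)=0$ for $j\le0$. At $t=\pm q^k$ with $k\ge-i$, each factor with $l+k\ne0$ has modulus $\max(1,q^{l+k})(1\pm q^{|l+k|})$. Hence, up to factors bounded above and below in terms of $q$ alone,
\[
|\Phi(t)|\asymp q^{-e(-k)-e(d-k)}\ \text{ if }\Phi(t)\ne0,\qquad
|\Phi'(t)|\asymp q^{-k-e(-k)-e(d-k)}\ \text{ if }\Phi(t)=0.
\]
The zeros of $\Phi$ are the points $q^k$ with $-i\le k<0$ and the points $-q^k$ with $-i\le k<d$.

Equation \eqref{twosums} becomes $a_n\le q^{2i}\Sigma_1\Sigma_2$, where $\Sigma_1$ and $\Sigma_2$ are the same two sums formed with $\Phi$ and $\mu_{\lambda,\kappa_d}$ on the rescaled lattice. Using $\kappa_d\lambda^d=q^{-2e(d)}$, and $e(d+j)\ge e(d)+d$ for $j\ge1$, we find
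\begin{align*}
\Sigma_1&\le C\sum_{k\ge0}\lambda^kq^{-2e(d-k)}+C\kappa_d\sum_{k\ge d}\lambda^k\le Cq^{-2e(d)},\\
\Sigma_2&\le C\sum_{j\ge1}\lambda^jq^{2e(j)-2j}\bigl(q^{2e(d+j)}+\kappa_d^{-1}\lambda^{-d}q^{2d}\bigr)\le Cq^{2e(d)+2d}.
\end{align*}
Thus $a_n\le Cq^{2i+2d}=Cq^{n+d}$, which proves the lemma.
\end{proof}

\end{document}
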